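\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{cited}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Quantitative selection with arbitrarily small loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any $d+1$ finite families of convex sets in $\R^d$ have subfamilies of positive density whose transversal convex hulls all contain the same translate of $(1-\delta)F$, where $F$ is one of the given sets. This yields colorful homogeneous selection and colorful Tverberg theorems with the optimal number of colors and arbitrarily small loss, for volume, surface area, diameter, and every similar parameter. In particular, it proves two conjectures of Dillon.

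We also construct weak $\eps$-nets consisting of $\eps^{-d-o(1)}$ such translates, answering a question of Dillon, and show that the optimal exponents for volumetric and ordinary weak $\eps$-nets have the same order of growth in $d$. Finally, we prove a homogeneous selection theorem with arbitrarily small loss for the number of integer points.
\end{abstract}

\section{Overview}

B\'ar\'any's point selection theorem \cite{Bar} finds a point in a positive proportion of the simplices spanned by a finite set in $\R^d$. Pach showed that these simplices can be taken to form a complete product.

\begin{theorem*}[Pach \cite{Pach}]
For any $n$-point sets $X_1,\dots,X_{d+1}\subseteq\R^d$, there are subsets $Y_i\subseteq X_i$ with $|Y_i|\ge c_dn$ and a point that lies in $\conv(y_1,\dots,y_{d+1})$ for all choices of $y_i\in Y_i$.
\end{theorem*}

Now replace the points by convex sets of volume $1$. How much volume can the convex hulls be made to share?

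Previous answers trade volume against the number of sets in each hull. Rolnick and Sober\'on \cite{RS} keep volume $1-\delta$, using a number of sets that grows as $\delta\to0$. Jung and Nasz\'odi \cite{JN} keep volume $d^{-d}$ with about $d^4/4$ sets. Dillon \cite{Dil} was the first to use only $d+1$ sets, and keeps volume $4^{-d^2(1+o(1))}$. He also proved a volumetric version of Pach's theorem, which starts from $\frac12d(d+3)$ families and selects $d+1$ of them. He conjectured that $d+1$ families are enough to obtain some volume $v_d>0$.

Our first main result proves this conjecture and shows that the trade-off is unnecessary. The hulls can be made to share a nearly full-size copy of one of the sets.

Throughout, convex sets are nonempty and compact, families are finite and nonempty (repetitions are allowed), and $0<\delta<1$. A \emph{$\delta$-copy} of $F$ is a translate of $(1-\delta)F$. A \emph{transversal hull} of $\cG_1,\dots,\cG_{d+1}$ is a set $\conv(G_1\cup\dots\cup G_{d+1})$ with $G_i\in\cG_i$.

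\begin{theorem}[Colorful homogeneous selection for copies]\label{thm:main}
For any families $\cF_1,\dots,\cF_{d+1}$ of convex sets in $\R^d$, there are
\begin{itemize}
\item subfamilies $\cG_i\subseteq\cF_i$ with $|\cG_i|\ge c_{d,\delta}|\cF_i|$, and
\item a $\delta$-copy $E$ of a member of one of the $\cG_i$,
\end{itemize}
such that every transversal hull of $\cG_1,\dots,\cG_{d+1}$ contains $E$.
\end{theorem}

The theorem does not mention volume. Let $\varphi$ be any translation-invariant function on convex sets with $\varphi(tF)=t^k\varphi(F)$ for $t>0$. If every given set has $\varphi\ge1$, then $\varphi(E)\ge(1-\delta)^k$. This covers volume, surface area, all other intrinsic volumes, diameter, width, and inradius. For volume it proves \cite[Conjecture 2]{Dil} with $v_d$ as close to $1$ as we like. Splitting a single family into $d+1$ parts gives the uncolored selection and homogeneous selection theorems for each of these parameters.

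Subfamilies with at least $r$ members have $r$ disjoint transversals, so we also obtain a Tverberg theorem.

\begin{corollary}[Colorful Tverberg for copies]\label{cor:tv}
Any $d+1$ families of convex sets in $\R^d$, each with at least $r/c_{d,\delta}$ members, have $r$ disjoint transversals whose convex hulls contain a common $\delta$-copy of one of the sets.
\end{corollary}

Sarkar, Xue, and Sober\'on \cite{SXS} proved a volumetric colorful Tverberg theorem with $\frac12d(d+3)$ colors. Dillon conjectured that $2d$ colors suffice for some positive volume \cite[Conjecture 1]{Dil}. He also asked how many colors are needed for volume $1-\delta$, and for a surface area version with any number of colors. By Corollary~\ref{cor:tv}, $d+1$ colors suffice in all three problems.

Neither the number of colors nor the loss can be improved. With $d$ families of tiny balls about generic points, no $d+1$ disjoint transversals have hulls with a common point. To see that $\delta=0$ is impossible for $d\ge2$, take a ball $D$ and congruent sets $\conv(D\cup\{p\})$ whose spikes are disjoint and so short that any union of these sets is convex. The hulls of two disjoint transversals meet in $D$, which has less volume than any of the sets.

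\subsection*{Applications}

A \emph{weak $\eps$-net} for a finite set $P\subseteq\R^d$ is a point set that meets $\conv(Y)$ for every $Y\subseteq P$ with $|Y|\ge\eps|P|$. Let $f_d(\eps)$ be the least size that can always be achieved, and let $\omega_d$ be the infimum of all $a$ with $f_d(\eps)=O(\eps^{-a})$. Alon, B\'ar\'any, F\"uredi, and Kleitman \cite{ABFK} proved $f_d(\eps)=O_d(\eps^{-d-1})$. The exponent was lowered to $d$ in \cite{CEGGSW,MW}, and Rubin \cite{Rub} proved $\omega_d\le d-\frac12$ for $d\ge4$. Recently Bhore, Browne, and Zheng \cite{BBZ} showed that $\omega_d\ge\sqrt{d/2}-O(1)$.

A \emph{weak $\eps$-net for a family} $\cF$ is a collection of sets such that $\conv(\bigcup\cG)$ contains one of them for every $\cG\subseteq\cF$ with $|\cG|\ge\eps|\cF|$. Let $\alpha_d$ be the infimum of all $a$ such that, for some $v>0$, every family of volume-$1$ convex sets has a weak $\eps$-net of $O(\eps^{-a})$ sets of volume at least $v$. Dillon proved $1\le\alpha_d\le d+1$, asked for the value of $\alpha_d$, and asked in particular whether $\alpha_d<d+1$. Our second main result addresses both questions.

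\begin{theorem}[Weak $\eps$-nets of copies]\label{thm:nets}
Let $0<\eps\le1$ and $\gamma>0$. Every family of convex sets in $\R^d$ has a weak $\eps$-net consisting of at most
\[
\min\Big\{\,C_{d,\delta,\gamma}\,\eps^{-d-\gamma},\ \ C_{d,\delta}\,f_d(\eps/2)^2\,\eps^{-1}\log(2/\eps)\Big\}
\]
$\delta$-copies of its members.
\end{theorem}

\begin{corollary}\label{cor:alpha}
For every $d$, we have $\omega_d\le\alpha_d\le\min\{d,\ 2\omega_d+1\}$.
\end{corollary}

So $\alpha_d$ has the same order of growth as $\omega_d$. By \cite{BBZ}, it tends to infinity.

The number of integer points in a set is not invariant under translation, so Theorem~\ref{thm:main} says nothing about it directly. The proof, however, gives enough extra information to handle it.

\begin{theorem}[Homogeneous selection for integer points]\label{thm:lattice}
Let $\cF$ be a family of at least $n_{d,\delta}$ convex sets in $\R^d$, each containing at least $k$ points of $\Z^d$. There are disjoint subfamilies $\cG_1,\dots,\cG_{d+1}$, each of size at least $c_{d,\delta}|\cF|$, whose transversal hulls have at least $(1-\delta)k$ integer points in common. The constants do not depend on $k$.
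\end{theorem}

\subsection*{Related work}

Quantitative theorems of this kind originate with B\'ar\'any, Katchalski, and Pach \cite{BKP}. Earlier quantitative Tverberg theorems appear in \cite{DLRS,RS,SXS}. On the Helly side, conditions on $(d+1)$-tuples were shown to suffice by B\'ar\'any and Matou\v sek \cite{BM} for integer points and by Frankl, Jung, and Tomon \cite{FJT} for volume.

Pach's and Dillon's proofs go through a colorful Tverberg theorem and hypergraph regularity. Ours instead combines the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{For} with Gurvits's inequality for mixed discriminants \cite{Gur}. Isotropic position has recently been used for hyperplane avoidance \cite{BHKR} and for Tverberg partitions of points \cite{FD}. The recursion behind the first bound of Theorem~\ref{thm:nets} is due to Matou\v sek and Wagner \cite{MW}; our contribution there is a way to turn net points into copies.

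\subsection*{Structure of the paper}

Sections~\ref{sec:hom}, \ref{sec:nets}, and \ref{sec:lattice} prove Theorems~\ref{thm:main}, \ref{thm:nets}, and \ref{thm:lattice}, respectively. The results we quote are stated in the appendix. A constant with subscripts is positive, depends only on those subscripts, and may differ from one statement to the next. A \emph{convex body} is a convex set with nonempty interior. We write $B^d$ for the unit ball, and $B$ always denotes a full-dimensional ellipsoid centered at the origin.

\section{Homogeneous selection}\label{sec:hom}

The plan is to strengthen Pach's theorem so that the simplices share an ellipsoid comparable in size to one entire color class. Measured against that ellipsoid, the sets of this color have only boundedly many approximate shapes and positions, and the pigeonhole principle finishes the proof.

\subsection{A common ellipsoid}

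In this subsection, $n=d+1$ and $\hat x=(x,1)\in\R^n$ for $x\in\R^d$. All measures are probability measures on $\R^d$ with bounded density and compact support. The first lemma is the standard isotropic position; we include the short proof.

\begin{lemma}\label{lem:iso}
For every measure $\mu$ there is an invertible $n\times n$ matrix $A$ such that $u(x)=A\hat x/|A\hat x|$ satisfies $\int uu^{\top}d\mu=\frac1nI$.
\end{lemma}
\begin{proof}
Consider the continuous function $\Phi(A)=\int\log|A\hat x|\,d\mu$ on matrices of determinant $1$. Our assumptions on $\mu$ give $\mu\{x:|\langle w,\hat x\rangle|\le t\}\le C_\mu t$ for all unit vectors $w$ and all $t>0$. Hence $\int\log|\langle w,\hat x\rangle|\,d\mu\ge-C_\mu$. If $w$ is a top right singular vector of $A$, then $|A\hat x|\ge\|A\|\,|\langle w,\hat x\rangle|$, so $\Phi(A)\ge\log\|A\|-C_\mu$. Therefore $\Phi$ has a minimizer $A$.

For a symmetric matrix $S$ of trace $0$, differentiating $\Phi(e^{tS}A)$ at $t=0$ gives $\int\langle u,Su\rangle\,d\mu=0$. Thus $\int uu^\top d\mu$ is a multiple of $I$, and its trace is $1$.
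\end{proof}

\begin{lemma}\label{lem:frame}
There are constants $\kappa>0$ and $L_0\ge1$, depending only on $d$, with the following property. For any measures $\mu_1,\dots,\mu_n$, there are Borel sets $X_i$ with $\mu_i(X_i)\ge\kappa$, a point $z$, an ellipsoid $B$, and an index $j$ such that
\begin{itemize}
\item $z+B\subseteq\conv(x_1,\dots,x_n)$ for all choices of $x_i\in X_i$, and
\item $X_j\subseteq z+L_0B$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:iso} to $\frac1n\sum_i\mu_i$. Multiplying $A$ by a positive scalar does not change $u$. So we may assume that $x\mapsto A\hat x$ is an affine bijection from $\R^d$ onto a hyperplane $H=\{y:\langle a,y\rangle=1\}$ with $|a|=1$. Then $\langle a,u(x)\rangle>0$ and $A\hat x=u(x)/\langle a,u(x)\rangle$ for all $x$.

We first find $n$ small clusters in independent directions. Sample $x_i\sim\mu_i$ independently and put $u_i=u(x_i)$. The positive semidefinite matrices $M_i=\E\,u_iu_i^\top$ have trace $1$ and sum to $I$. The coefficient of $t_1\cdots t_n$ in $\det(\sum t_iM_i)$ is linear in each $M_i$, so by independence it equals $\E\det(u_1,\dots,u_n)^2$. Gurvits's inequality (Theorem~\ref{c:gur}) gives
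\[
\E\det(u_1,\dots,u_n)^2\ge\xi:=n!/n^n.
\]
The squared determinant is at most $1$, so it is at least $\xi/2$ with probability at least $\xi/2$.

Put $\sigma=\sqrt{\xi/2}\;n^{-(n-1)/2}$ and $\eta=\sigma/3$. Partition the unit sphere into $m=m_d$ Borel cells of diameter at most $\eta/(2n)$. There are cells $C_1,\dots,C_n$ such that, with probability at least $\kappa:=\xi/(2m^n)$, we have both $u_i\in C_i$ for all $i$ and $\det(u_1,\dots,u_n)^2\ge\xi/2$. Set $X_i=u^{-1}(C_i)$, so that $\mu_i(X_i)\ge\kappa$. Fix one outcome $(e_1,\dots,e_n)$ of $(u_1,\dots,u_n)$ in this event. The matrix with columns $e_i$ has all singular values at most $\sqrt n$, so its smallest singular value is at least $\sigma$.

Next we find the ellipsoid. Let $w=e_1+\dots+e_n$. Take any points $x_i\in X_i$, and let $U$ be the matrix with columns $u(x_i)$. Its smallest singular value is at least $\sigma-\eta/2=5\eta/2$, and $|U\mathbf 1-w|\le\eta/2$, where $\mathbf 1=(1,\dots,1)$. Thus, if $|y-w|\le\eta$,
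\[
|U^{-1}y-\mathbf 1|\le\frac{3\eta/2}{5\eta/2}<1,
\]
and all coordinates of $U^{-1}y$ are positive. In other words, the ball of radius $\eta$ about $w$ lies in the cone generated by $u(x_1),\dots,u(x_n)$. Taking $y=w-\eta a$ shows that $\langle a,w\rangle\ge\eta$; also $\langle a,w\rangle\le|w|\le n$. So the cone contains the ball of radius $\eta/n$ about the point $z'=w/\langle a,w\rangle\in H$. The intersection of this ball with $H$ lies in $\conv(A\hat x_1,\dots,A\hat x_n)$. Let $z+B$ be its preimage in $\R^d$.

Finally, since $\langle a,w\rangle\ge\eta$, some index $j$ has $\langle a,e_j\rangle\ge\eta/n$. Every $x\in X_j$ then has $\langle a,u(x)\rangle\ge\eta/(2n)$, so $|A\hat x|\le2n/\eta$. As $|z'|\le n/\eta$, we get $|A\hat x-z'|\le3n/\eta$. We may take $L_0=3n^2/\eta^2$.
\end{proof}

\subsection{Proof of the homogeneous selection theorem}

We prove a slightly stronger statement, which Section~\ref{sec:lattice} will also use.

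\begin{proposition}\label{prop:main}
For any families $\cF_1,\dots,\cF_{d+1}$ of convex bodies in $\R^d$, there are subfamilies $\cG_i\subseteq\cF_i$ with $|\cG_i|\ge c_{d,\delta}|\cF_i|$, a point $z$, an ellipsoid $B$, an index $j$, and a set $F\in\cG_j$ such that
\begin{itemize}
\item every transversal hull of $\cG_1,\dots,\cG_{d+1}$ contains $z+B$ and $(1-\delta)F+\delta z$, and
\item every member of $\cG_j$ lies in $z+L_dB$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mu_i$ be the distribution of a uniformly random point in a uniformly random member of $\cF_i$, and apply Lemma~\ref{lem:frame}. After an affine change of coordinates, $z=0$ and $B=B^d$. Define
\[
\cG_i=\big\{G\in\cF_i:\vol(G\cap X_i)\ge\tfrac\kappa2\vol(G)\big\}.
\]
Since $\kappa\le\mu_i(X_i)\le|\cG_i|/|\cF_i|+\kappa/2$, we have $|\cG_i|\ge\frac\kappa2|\cF_i|$. Every member of $\cG_i$ meets $X_i$, so every transversal hull contains $B$.

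We claim that the members of $\cG_j$ are uniformly bounded. Let $G\in\cG_j$ and $0\ne y\in G$, and put $D=G\cap L_0B$. Then $\vol(D)\ge\frac\kappa2\vol(G)$. Consider the sets $(1-t)D+ty\subseteq G$, where $t$ runs over the multiples of $3L_0/|y|$ in $[0,\frac12]$. They lie in balls of radius $L_0$ whose centers are at least $3L_0$ apart, so they are disjoint. There are at least $|y|/(6L_0)$ of them, each of volume at least $2^{-d-1}\kappa\vol(G)$. Therefore $|y|\le L_d:=12\cdot2^dL_0/\kappa$.

Now partition $L_dB$ into $m=m_{d,\delta}$ pieces of diameter at most $\delta$, and sort the members of $\cG_j$ according to which pieces they meet. Replace $\cG_j$ by the largest of these at most $2^m$ classes, and choose any $F\in\cG_j$. Every $G\in\cG_j$ satisfies $F\subseteq G+\delta B$, so
\[
(1-\delta)F\subseteq(1-\delta)G+\delta B\subseteq\conv(G\cup B).
\]
Each transversal hull contains $B$ and some $G\in\cG_j$, so it contains $(1-\delta)F$.
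\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace every set $F$ by the body $F+\tau B^d$ and apply Proposition~\ref{prop:main}. Along some sequence $\tau\to0$, the subfamilies and the chosen member stay the same, and the points $z$, which are bounded, converge. The containments pass to the limit.
\end{proof}

\section{Weak $\eps$-nets}\label{sec:nets}

Every set in our nets has the form $(1-\delta)R+\delta x$, where $x$ comes from a net for points and $R$ comes from a small sample of $\cF$. It suffices to treat families of convex bodies. Indeed, a net set that is not contained in $\conv(\bigcup\cF)$ can be discarded, and then the limiting argument above applies.

\subsection*{From points to copies}

The centroid $g$ of a convex body $F$ satisfies $g-F\subseteq d(F-g)$ (Theorem~\ref{c:john}). It follows that every point $c_F\in g+\frac1{d+2}(F-g)$ satisfies
\begin{equation}\label{eq:center}
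c_F-F\subseteq(d+1)(F-c_F).
\end{equation}
Choose such a \emph{center} $c_F$ for each member of $\cF$, so that the centers are distinct and in general position. In this section, put $L=\sqrt d\,\big(d+(d+1)^2\big)$.

Let $K$ be a convex body and $x$ an interior point. By John's theorem, we may fix an ellipsoid $B=B_{K,x}$ with
\[
B\subseteq(K-x)\cap(x-K)\subseteq\sqrt d\,B.
\]
We say that a set $F$ is \emph{near $x$ in $K$} if $F\subseteq K\cap(x+LB)$.

\begin{lemma}\label{lem:near}
Suppose that $K$ contains the members $F_1,\dots,F_s$, where $s\le d+1$, and that $x$ lies in the convex hull of their centers. Then some $F_i$ is near $x$ in $K$.
\end{lemma}
\begin{proof}
The centers $c_i$ of the $F_i$ are interior points of $K$, so $x$ is too. Translate so that $x=0$, and write $0=\sum_i\lambda_ic_i$ as a convex combination. We may assume $\lambda_1\ge1/(d+1)$. Then
\[
\lambda_1(F_1-c_1)=\lambda_1F_1+\sum_{i\ge2}\lambda_ic_i\subseteq K
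\qquad\text{and}\qquad
-c_1=\sum_{i\ge2}\frac{\lambda_i}{\lambda_1}c_i\in dK.
\]
By \eqref{eq:center}, $-F_1=-c_1+(c_1-F_1)\subseteq\big(d+(d+1)^2\big)K$. Since also $F_1\subseteq K$, we conclude that $F_1\subseteq\big(d+(d+1)^2\big)(K\cap-K)\subseteq LB$.
\end{proof}

A small sample of $\cF$ need not have any member inside $K$. The next lemma shows that a sampled member fits once it is pulled slightly toward $x$.

\begin{lemma}\label{lem:sample}
For every $\beta\in(0,1]$, there is a subfamily $\cR\subseteq\cF$ of size at most $C_{d,\delta}\,\beta^{-1}\log(2/\beta)$ with the following property. For all $K$ and $x$ such that at least $\beta|\cF|$ members are near $x$ in $K$, some $R\in\cR$ satisfies $(1-\delta)R+\delta x\subseteq K$.
\end{lemma}
\begin{proof}
We use a simple approximation. If a convex set $C$ lies in a ball of radius $\rho$, then there is a polytope between $C$ and $C+\theta B^d$ whose numbers of vertices and facets are bounded in terms of $d$, $\rho$, and $\theta$: take the convex hull of all cubes meeting $C$ in a grid of cubes of diameter $\theta$.

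For each $F\in\cF$, apply this in coordinates where $B^d\subseteq F-F\subseteq\sqrt d\,B^d$. We obtain a polytope $F^+$ with at most $m=m_{d,\delta}$ vertices such that
\[
F\subseteq F^+\subseteq F+\tfrac{\delta}{4L}(F-F).
\]
Given $K$ and $x$, write $B=B_{K,x}$ and $D=K\cap(x+LB)$. Applying the approximation in coordinates where $B$ is the unit ball, we obtain a polytope $Q$ with at most $m'=m'_{d,\delta}$ facets such that
\[
D+\tfrac\delta2B\subseteq Q\subseteq D+\delta B.
\]
If $F$ is near $x$ in $K$, then $F\subseteq D$ and $F-F\subseteq2LB$, so $F^+\subseteq Q$.

Listing the vertices of $F^+$, with repetitions if necessary, represents it as a point of $\R^{dm}$. The condition $F^+\subseteq Q$ says that this point lies in an intersection of at most $mm'$ halfspaces. By the $\eps$-net theorem (Theorem~\ref{c:hw}), there is a subfamily $\cR$ of the stated size that meets every such intersection containing at least $\beta|\cF|$ of the points. So if at least $\beta|\cF|$ members are near $x$ in $K$, then some $R\in\cR$ has $R\subseteq Q\subseteq K+\delta B$. Since $x+B\subseteq K$,
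\[
(1-\delta)R+\delta x\subseteq(1-\delta)K+\delta(x+B)\subseteq K.\qedhere
\]
\end{proof}

Let $X$ be a finite point set. Call $\cG\subseteq\cF$ \emph{$(X,\beta)$-robust} if, after deleting any fewer than $\beta|\cF|$ members from $\cG$, the convex hull of the remaining centers meets $X$.

\begin{lemma}\label{lem:convert}
For nonempty $X$ and $\beta\in(0,1]$, there is a collection of at most
\[
C_{d,\delta}\,|X|^2\beta^{-1}\log(2|X|/\beta)
\]
$\delta$-copies of members of $\cF$ such that $\conv(\bigcup\cG)$ contains one of them for every $(X,\beta)$-robust $\cG$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sample} with $\beta'=\beta/((d+1)|X|)$, and take all sets $(1-\delta)R+\delta x$ with $R\in\cR$ and $x\in X$.

Let $\cG$ be robust and $K=\conv(\bigcup\cG)$. By Carath\'eodory's theorem, we can repeatedly remove from $\cG$ a group of at most $d+1$ members whose centers have a point of $X$ in their convex hull. Robustness guarantees at least $\beta|\cF|/(d+1)$ disjoint groups. One point $x\in X$ serves at least $\beta'|\cF|$ of them. By Lemma~\ref{lem:near}, each of these groups has a member that is near $x$ in $K$, so Lemma~\ref{lem:sample} applies.
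\end{proof}

\subsection*{Building the nets}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
For the second bound, let $X$ be a weak $(\eps/2)$-net for the centers with $|X|\le f_d(\eps/2)$. Every $\cG$ with $|\cG|\ge\eps|\cF|$ is $(X,\eps/2)$-robust. Since $\log|X|=O_d(\log(2/\eps))$ by \cite{ABFK}, the bound follows from Lemma~\ref{lem:convert}.

For the first bound, let $g(\eps)$ be the largest number of $\delta$-copies needed by any family of convex bodies, with $g(\eps)=0$ for $\eps>1$. Fix a large integer $r=r_{d,\gamma}$ and write $n=|\cF|$. If $n<(d+1)r$, take a $\delta$-copy inside each member. Otherwise, apply the partition theorem (Theorem~\ref{c:part}) to the centers with $s=\lceil n/r\rceil$. It gives at most $r$ parts $P_i$, each of size at most $4n/r$, such that every hyperplane meets at most $h=C_dr^{1-1/d}$ of the sets $\conv(P_i)$.

Choose a point $q_i$ in each $P_i$. For every index set $J$ with $|J|>(d+1)h$, choose a centerpoint $x_J$ of $\{q_i:i\in J\}$. Let $X$ be a nonempty set of at most $2^r$ points that contains all the $x_J$.

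If a set $Y$ of centers meets $P_i$ for every $i\in J$, then $x_J\in\conv(Y)$. If not, some closed halfspace contains $x_J$ and misses $Y$. It contains more than $h$ of the points $q_i$ with $i\in J$. Each corresponding part has a point inside the halfspace and a point outside, so the boundary hyperplane meets more than $h$ of the sets $\conv(P_i)$, a contradiction.

Our net includes the copies given by Lemma~\ref{lem:convert} for $X$ and $\beta=\eps/2$. Suppose that $|\cG|\ge\eps n$ and $\cG$ is not $(X,\eps/2)$-robust. By the previous paragraph, at least $\eps n/2$ of its centers lie in at most $(d+1)h$ parts. In one of these parts they form a proportion of at least $\lambda\eps$, where
\[
\lambda=\frac{r}{8(d+1)h}=\frac{r^{1/d}}{8(d+1)C_d}.
\]
So we complete the net by adding a weak $\lambda\eps$-net for the subfamily corresponding to each part. This proves
\[
g(\eps)\le r\,g(\lambda\eps)+C_{d,\delta,r}\,\eps^{-1}\log(2/\eps)\qquad(0<\eps\le1).
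\]
Choose $r$ so large that $\lambda^{d+\gamma}\ge2r$. Then choose $C$ so that the last term is at most $\frac12C\eps^{-d-\gamma}$ for all $\eps\le1$. Induction on the least $\ell$ with $\lambda^\ell\eps>1$ gives $g(\eps)\le C\eps^{-d-\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
The upper bounds follow from Theorem~\ref{thm:nets}. For the lower bound, suppose that every family of volume-$1$ convex sets has a weak $\eps$-net of $N$ nonempty sets, and let $P$ be a finite point set. Take such a net for the volume-$1$ balls centered at the points of $tP$. Pick a point from each set and divide it by $t$. For every $Y\subseteq P$ with $|Y|\ge\eps|P|$, one of the resulting points is within $O_d(1/t)$ of $\conv(Y)$. Discard the points at distance more than $1$ from $\conv(P)$, and pass to a convergent subsequence as $t\to\infty$. The limit is a weak $\eps$-net for $P$, so $f_d(\eps)\le N$.
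\end{proof}

\section{Selection theorems for integer points}\label{sec:lattice}

The colorful version of Theorem~\ref{thm:lattice} is false, even for $k=1$. In $\R^3$, let each of four color classes consist of distinct integer points on the vertical line over one corner of the unit square. The only integer points in a transversal hull are its vertices.

In this example, the classes lie in lattice hyperplanes, that is, hyperplanes affinely spanned by integer points. The next lemma says that this is the only obstruction.

\begin{lemma}\label{lem:dich}
Let $e\ge1$, and let $\cF_1,\dots,\cF_{e+1}$ be families of finite subsets of $\Z^e$, each subset having at least $k\ge1$ points. There are subfamilies $\cG_i\subseteq\cF_i$ with $|\cG_i|\ge c_{e,\delta}|\cF_i|$ such that either
\begin{itemize}
\item[\textup{(a)}] their transversal hulls have at least $(1-\delta)k$ integer points in common, or
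\item[\textup{(b)}] for some $j$, the union of $\cG_j$ is covered by at most $M_{e,\delta}$ parallel lattice hyperplanes.
\end{itemize}
\end{lemma}
\begin{proof}
Replace each set $S$ by the body $\conv(S)+\tau B^e$, with $\tau>0$ so small that no transversal hull gains an integer point. Choose $\rho\in(0,\frac12)$ with $\big(\frac{1-2\rho}{1+\rho}\big)^e\ge1-\delta$. Apply Proposition~\ref{prop:main}, with $\rho$ in place of $\delta$, to obtain $\cG_i$, $z$, $B$, $j$, and $F$.

Suppose that some translate of $\rho B$ has no integer point. By the flatness theorem (Theorem~\ref{c:flat}), the integer points of $z+L_eB$ lie on at most $1+L_ew_e/\rho$ parallel lattice hyperplanes. This gives (b).

Otherwise, consider the Voronoi cell of $\Z^e$ in the Euclidean norm with unit ball $B$. It lies in $\rho B$ and has volume $1$, and its integer translates tile $\R^e$. Hence every convex set $D$ satisfies
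\[
|D\cap\Z^e|\le\vol(D+\rho B)
\qquad\text{and}\qquad
\vol(D)\le|(D+\rho B)\cap\Z^e|.
\]
Let $C=\conv(F\cup(z+B))$ and $C_t=z+t(C-z)$. Then $C_t+\rho B\subseteq C_{t+\rho}$ for $t\ge0$, and every transversal hull contains $C_{1-\rho}$. The two inequalities give
\[
k\le|C\cap\Z^e|\le(1+\rho)^e\vol(C)
\qquad\text{and}\qquad
|C_{1-\rho}\cap\Z^e|\ge(1-2\rho)^e\vol(C).
\]
Together they prove (a).
\end{proof}

Since Theorem~\ref{thm:lattice} has no colors, we can respond to case (b) by starting over inside $\cG_j$.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Replace each member of $\cF$ by a set of exactly $k$ integer points inside it. We maintain a subfamily $\cF'$ and a collection $\cA$ of disjoint flats, each affinely spanned by integer points, that together cover every member of $\cF'$. Initially $\cF'=\cF$ and $\cA=\{\R^d\}$.

Each round begins by sorting the sets $S\in\cF'$ according to the vector
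\[
\Big(\Big\lfloor\frac{|\cA|\,|S\cap A|}{\delta k}\Big\rfloor\Big)_{A\in\cA},
\]
which takes at most $(1+|\cA|/\delta)^{|\cA|}$ values. Replace $\cF'$ by the largest class, and put $k_A=\min_{S\in\cF'}|S\cap A|$. Every $S\in\cF'$ has $k_A\ge|S\cap A|-\delta k/|\cA|$, so $\sum_Ak_A\ge(1-\delta)k$.

Set $\cG_1=\dots=\cG_{d+1}=\cF'$ and go through the flats $A$ with $k_A\ge1$. If $A$ is a point, it lies in every transversal hull. If $\dim A=e\ge1$, identify $A\cap\Z^d$ affinely with $\Z^e$. Apply Lemma~\ref{lem:dich} to the traces of $\cG_1,\dots,\cG_{e+1}$ on $A$, and shrink these families accordingly.
\begin{itemize}
\item In case (a), all transversal hulls share at least $(1-\delta)k_A$ integer points of $A$. This stays true when the families shrink further. Move on to the next flat.
\item In case (b), replace $\cF'$ by $\cG_j$, replace $A$ by the covering hyperplanes inside $A$, and begin a new round.
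\end{itemize}

Each new round replaces one flat by at most $M=\max_{e\le d}M_{e,\delta}$ flats of smaller dimension. So at most $1+M+\dots+M^d$ flats ever appear. The number of steps and the loss in density at each step are therefore bounded in terms of $d$ and $\delta$.

The last round ends with subfamilies of size at least $c_{d,\delta}|\cF|$ whose transversal hulls share at least $(1-\delta)\sum_Ak_A\ge(1-\delta)^2k$ integer points. We can greedily choose disjoint subfamilies of them of size $\lfloor c_{d,\delta}|\cF|/(d+1)\rfloor$. Running the argument with $\delta/2$ in place of $\delta$ finishes the proof.
\end{proof}

\section{Open problems and future work}

We have not determined $\alpha_d$. By Corollary~\ref{cor:alpha}, finding its order of growth is equivalent to finding that of $\omega_d$, a long-standing open problem. It may be easier to compare the two exponents directly.

\begin{question}
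Is $\alpha_d=\omega_d$? In particular, does Rubin's bound $d-\frac12$ hold for nets of $\delta$-copies?
\end{question}

The factor $2$ in Corollary~\ref{cor:alpha} comes from the pigeonhole step in Lemma~\ref{lem:convert}. It would disappear for nets in which every large subset has a net point of constant relative depth.

Another problem is the size of the color classes in Corollary~\ref{cor:tv}. Our proof needs classes of size exponential in a power of $1/\delta$, because it controls every transversal of the subfamilies. A Tverberg theorem needs only $r$ transversals.

\begin{question}
With $d+1$ colors of volume-$1$ convex sets, how large must the color classes be to guarantee $r$ disjoint transversals whose hulls share volume $1-\delta$?
\end{question}

\appendix
\section{Gallery of theorems}

\subsection*{Matrices and convex bodies}

\begin{cited}[Gurvits \cite{Gur}]\label{c:gur}
If $M_1,\dots,M_n$ are positive semidefinite $n\times n$ matrices of trace $1$ with $\sum_iM_i=I$, then the coefficient of $t_1\cdots t_n$ in $\det(\sum_it_iM_i)$ is at least $n!/n^n$.
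\end{cited}

\begin{cited}[John; Minkowski--Radon; see \cite{Barv,Sch}]\label{c:john}
For every origin-symmetric convex body $C\subseteq\R^d$, there is an ellipsoid $B$ with $B\subseteq C\subseteq\sqrt d\,B$. Every convex body $C\subseteq\R^d$ with centroid $0$ satisfies $-C\subseteq dC$.
\end{cited}

\begin{cited}[Khinchine's flatness theorem; see \cite{Barv}]\label{c:flat}
If a convex body $C\subseteq\R^e$ contains no integer point, then there is a primitive vector $a\in\Z^e$ with $\langle a,x-y\rangle\le w_e$ for all $x,y\in C$.
\end{cited}

\subsection*{Point sets}

\begin{cited}[Haussler--Welzl \cite{HW}; see {\cite[Chapter 10]{Lec}}]\label{c:hw}
For every finite multiset $P\subseteq\R^D$ and $\beta\in(0,1]$, there is a subset of at most $C_{D,m}\,\beta^{-1}\log(2/\beta)$ points that meets every intersection of at most $m$ halfspaces containing at least $\beta|P|$ points of $P$.
\end{cited}

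\begin{cited}[Partition theorem; Matou\v sek \cite{Mat}]\label{c:part}
Let $P$ be a set of $n$ points in general position in $\R^d$, and let $s$ be an integer with $d+1\le s<n$. Then $P$ can be partitioned into parts $P_i$ with $s\le|P_i|<2s$ so that every hyperplane meets at most $C_d(n/s)^{1-1/d}$ of the sets $\conv(P_i)$.
\end{cited}

\begin{cited}[Centerpoint theorem; see \cite{Lec}]
For every nonempty finite set $P\subseteq\R^d$, there is a point $x$ such that every closed halfspace containing $x$ contains at least $|P|/(d+1)$ points of $P$.
\end{cited}

\end{document}
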